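\documentclass[11pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newcommand{\hK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

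\title{The \(V_n\) Invariants and Conway Mutation:\\
A Two-by-Two Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For \(n\geq2\) the knot polynomial \(V_n\) is not covered by the usual
proof of mutation invariance, and \(V_2\) does separate many mutants.
Garoufalidis and Li nevertheless found mutations that all the computed
\(V_n\) miss.  They asked why, and whether knots with equal \(V_2\) are
always mutants.  We show that \(V_n\) sees a two-string tangle only
through scalars and at most \(n-1\) matrices of size two, on which the
crossing acts as a reflection.  It follows that a knot and its three
mutants along a Conway sphere satisfy
\[
 V_{n,K}+V_{n,K^+}=V_{n,K^1}+V_{n,K^2}\qquad(n\geq1),
\]
where \(K^+\) is the positive mutant.  If one of the two tangles has the
symmetry of the positive mutation, all four polynomials agree for every
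\(n\).  After cabling, the same mechanism produces hyperbolic knots with
equal \(V_n\) for all \(n\) and different HOMFLY polynomials.  These
knots are not mutants.  The whole sequence also fails to detect
sliceness, and it is constant on exponentially large families of
alternating hyperbolic knots.
\end{abstract}

\tableofcontents

\section{Introduction}

Garoufalidis and Kashaev obtained the knot polynomials \(V_n(t,q)\) from
a rank-two Nichols algebra \cite{GK}.  They are now known to be the
colored Links--Gould invariants of \(\fsl(2|1)\) \cite{GHKKW,Liu}, so one
can use representation theory to ask what they see.  Conway mutation is
the first test.  The polynomial \(V_1\) is blind to it, while \(V_2\)
separates the Conway and Kinoshita--Terasaka knots.  In their census,
Garoufalidis and Li found that from twelve crossings on there are mutants
with equal \(V_1,\dots,V_4\) \cite{GL}.  Up to fifteen crossings, all
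knots with equal \(V_2\) turned out to be mutants, and up to sixteen
crossings they have equal HOMFLY polynomials.  They asked whether knots
with equal \(V_2\) are always mutants, whether they always have equal
knot Floer and Khovanov homology, and why.

We give a mechanism that produces such coincidences for all \(n\) at
once, and we use it to answer the first question negatively.  If \(V\) is
the \(4n\)-dimensional module that defines \(V_n\), the argument runs as
follows:
\[
\begin{gathered}
\text{the multiplicities in }V\ot V\text{ are at most two}\\
\text{and the braiding has trace zero on each double summand}\\
\Longrightarrow\quad
\text{an operator commuting with the braiding is a polynomial in it}\\
\Longrightarrow\quad
\text{identities between mutants, and between their cables.}
\end{gathered}
\]

Two points need care.  First, for \(n\geq2\) the algebra
\(\End(V\ot V)\) is not commutative, so one has to locate the part of it
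on which mutation acts.  Second, to leave the class of mutants one must
apply the identities to cables.  They then hold only when the two strings
carry the same simple module.  We arrange this by letting a single tube
pass twice through the tangle, which leaves enough freedom to make the
knots hyperbolic.

\subsection{Related work and scope}

A multiplicity-free tensor square forces mutation invariance.  This is
how Morton and Traczyk treat the colored Jones polynomials \cite{MT}, and
how De Wit, Kauffman and Links treat \(V_1\) \cite{DKL}.  In the other
direction, the colored Jones polynomials do not determine the colored
Links--Gould polynomials \cite{GL2,HK}.

The closest earlier work is Morton's study of mutants with symmetry
\cite{Morton}.  The idea that a symmetric tangle respects the splitting
into symmetric and exterior squares is his.  He used it to show that such
mutants are not separated by HOMFLY polynomials of directed satellites
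with fewer than six strings, and he computed that six strings can
suffice.  What is new for \(\fsl(2|1)\) is that there is no such
threshold, and that there are exact relations for tangles without
symmetry.  We use Morton's six-string computation as an input.

The trace identity in \cref{prop:words} is classical \cite{Horowitz}.
Kuperberg used reversal of orientation to obtain distinct satellite knots
with equal quantum invariants \cite{Kuperberg}; those knots have equal
HOMFLY polynomials.  Our cabled move is a special kind of genus two
mutation, an operation studied in \cite{DGST}.

The main open problem about these invariants is whether the sequence
\((V_n)\) detects the Seifert genus.  We do not solve it.  We show only
that the symmetric mutations of \cref{thm:main} cannot refute it.  We
also leave open the parts of the question of \cite{GL} that concern knot
Floer and Khovanov homology.  We have not compared our criterion with the
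tables of \cite{GL}, and we do not claim that it accounts for every pair
listed there.

\subsection{Main results}

Let \(\cT\) be the monoid of oriented tangles in \(D^2\times[0,1]\) with
two incoming ends at the bottom and two outgoing ends at the top.  Write
\(\sigma\in\cT\) for the positive crossing and \(\cl(T)\) for the closure
of \(T\).  The three mutations are defined as follows.
\begin{itemize}[nosep]
\item \(T^+=\sigma T\sigma^{-1}\) is the half-turn of \(T\) about the
vertical axis.
\item \(T^1\) is the half-turn about a horizontal axis, followed by
reversal of all orientations.
\item \(T^2=(T^1)^+\).
\end{itemize}
We call \(T\) \emph{symmetric} if \(T^+=T\).  A Conway sphere for an
oriented knot \(K\) presents it as \(\cl(ST)\) with \(S,T\in\cT\).  Its
mutants along that sphere are \(K^*=\cl(ST^*)\), for
\(*\in\{+,1,2\}\).

\begin{theorem}[Main theorem]\label{thm:main}
For every knot \(K=\cl(ST)\) and every \(n\geq1\),
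\begin{equation}\label{eq:main}
 V_{n,K}+V_{n,K^+}=V_{n,K^1}+V_{n,K^2}.
\end{equation}
If \(S\) or \(T\) is symmetric, the four polynomials are equal.  If in
addition the Conway sphere is incompressible, the four knots have the
same genus.
\end{theorem}

The polynomial identities come from the following description.  Let
\(\hK=\mathbb C((\hbar))\).  Let \(\cA_n\) be the algebra \(\hK[\cT]\)
modulo those linear combinations of tangles that the \(n\)-th colored
Links--Gould invariant cannot tell from zero in any closure; see
\cref{sec:algebra}.

\begin{theorem}[The two-string algebra]\label{thm:algebra}
The algebra \(\cA_n\) is a product of copies of \(\hK\) and of at most
\(n-1\) copies of \(M_2(\hK)\).  The crossing \(\sigma\) generates the
subalgebra of all diagonal elements.  In each factor \(M_2(\hK)\) it is a
nonzero multiple of \(\operatorname{diag}(1,-1)\).
\end{theorem}

Call two knots \emph{\(V\)-equivalent} if their polynomials \(V_n\) agree
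for every \(n\geq1\).

\begin{theorem}[What the sequence does not determine]\label{thm:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There are \(V\)-equivalent hyperbolic knots with different HOMFLY
polynomials.  In particular, they are not related by any sequence of
Conway mutations.
\item There is a ribbon knot that is \(V\)-equivalent to a knot that is
not slice.
\item For every \(k\geq1\) there are at least
\(\binom{2k+1}{k}/(4k+2)\) distinct, pairwise \(V\)-equivalent,
alternating hyperbolic knots with \(8k+5\) crossings.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

\Cref{sec:conventions} lists the facts we quote about \(\fsl(2|1)\).
In \cref{sec:square} two character computations give the spectrum of the
braiding.  \Cref{sec:algebra} deduces \cref{thm:algebra}, and
\cref{sec:identities} derives the mutation identities and parts (ii) and
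(iii) of \cref{thm:examples}.  The statement about the genus is proved by
cut and paste in \cref{sec:genus}.  \Cref{sec:hyperbolic} introduces the
cabled move and constructs the hyperbolic examples.

\section{Conventions}\label{sec:conventions}

Let \(H_1,H_2\) be the Cartan generators of \(\fsl(2|1)\) for the
distinguished Borel subalgebra, as in \cite{GHKKW}.  The element
\(Y=H_1+2H_2\) is central in the even part.  For \(k\geq0\) and
\(e\in\mathbb C\), let \(M(k,e)\) be the Kac module with an even highest
vector on which \(H_1=k\) and \(Y=e\).  This is the module
\(V(k,\alpha)\) of \cite{GHKKW}, with \(e=k+2\alpha\).  Put
\[
 \chi_k(x)=x^k+x^{k-2}+\dots+x^{-k},\qquad
 D(x,y)=(1-xy)(1-x^{-1}y).
\]
The supertrace of \(x^{H_1}y^Y\) on \(M(k,e)\) is
\begin{equation}\label{eq:character}
 \sch M(k,e)=y^e\chi_k(x)D(x,y).
\end{equation}
The quadratic Casimir acts by a fixed nonzero multiple of
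\[
 c(k,e)=(e+1)^2-(k+1)^2.
\]
The module is \emph{typical} if \(c(k,e)\neq0\), and typical modules are
simple and projective \cite{Kac}.  Hence a finite-dimensional weight
module with irrational \(Y\)-weights is a direct sum of typical modules
and their parity shifts \(\Pi M(k,e)\).

Set \(Q=e^\hbar\).  We use the following standard facts
\cite{Geer,GP,GHKKW}.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Typical modules deform to topologically free modules over
\(U_\hbar(\fsl(2|1))\), which we denote by the same symbols.  If a tensor
product of typical modules is a sum of typical modules, then its
deformation is the sum of their deformations.
\item\label{Q2} The braiding reduces to the super flip modulo \(\hbar\).
The twist acts on \(M(k,e)\) by \(\exp(\kappa\hbar\,c(k,e))\), where
\(\kappa\neq0\) is a constant.
\item\label{Q3} Color an oriented link \(L\) by a typical module
\(V=M(n-1,n-1+2\alpha)\), and cut it open to a \((1,1)\)-tangle.  After
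normalizing the framing, the Reshetikhin--Turaev operator is a scalar
\(LG^{(n)}_L\) that depends only on \(L\).  For knots it is a Laurent
polynomial in \(Q^\alpha\) and \(Q\).
\item\label{Q4} Reversing all components of \(L\) does not change
\(LG^{(n)}_L\).
\end{enumerate}
For \ref{Q4}, recall that the scalar is obtained by applying the weight
system of \(V\) to the Kontsevich integral \cite{Geer}.  Reversal
replaces \(V\) by \(V^*\).  The Chevalley automorphism
\(X\mapsto-X^{\mathrm{st}}\) preserves the invariant form and carries
\(V\) to \(V^*\), so the two weight systems agree.

The link with \(V_n\) is the theorem of Liu \cite{Liu}: for every knot
\(K\), with mirror image \(\overline K\), and for typical \(\alpha\),
\begin{equation}\label{eq:Liu}
 V_{n,K}(Q^{2\alpha+n},Q^2)=LG^{(n)}_{\overline K}(Q^\alpha,Q).
\end{equation}
From now on \(\alpha\) is irrational.  Then \(Q^\alpha\) and \(Q\) are
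algebraically independent, so an identity between the values of
\(LG^{(n)}\) on knots is an identity of polynomials.  All the moves below
commute with taking mirror images.  By \eqref{eq:Liu} it is therefore
enough to prove our identities for \(LG^{(n)}\).

\section{The braiding on the tensor square}\label{sec:square}

Fix \(n\geq1\) and an irrational \(e\), and put \(V=M(n-1,e)\).

\subsection{The classical square}

\begin{lemma}\label{lem:square}
There is an isomorphism
\[
\begin{split}
 V\ot V\cong{}&
 \bigoplus_{j=0}^{n-1}\bigl(M(2j,2e)\oplus M(2j,2e+2)\bigr)\\
 &\oplus\ \Pi M(2n-1,2e+1)\ \oplus\
 \bigoplus_{j=0}^{n-2}\Pi M(2j+1,2e+1)^{\oplus2}.
\end{split}
\]
The super flip \(\tau\) has trace zero on each of the \(n-1\)
two-dimensional multiplicity spaces.
\end{lemma}

\begin{proof}
The \(Y\)-weights of \(V\ot V\) are irrational, so it is a sum of typical
modules.  The parity of a weight vector is determined by its
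\(Y\)-weight.  Thus there is no cancellation in the supercharacter, and
the supercharacter determines the summands.  Since
\(D=1-\chi_1y+y^2\), formula \eqref{eq:character} gives
\[
 (\sch V)^2=y^{2e}D\,(1-\chi_1y+y^2)\sum_{j=0}^{n-1}\chi_{2j}.
\]
The decomposition now follows from
\[
 \chi_1\sum_{j=0}^{n-1}\chi_{2j}
 =\chi_{2n-1}+2\sum_{j=0}^{n-2}\chi_{2j+1}.
\]

For an even operator \(g\) on \(V\), the supertrace of
\(\tau\circ(g\ot g)\) is the supertrace of \(g^2\).  Take
\(g=x^{H_1}y^Y\), and sum over the distinct simple summands \(W\):
\[
\begin{aligned}
 \sum_W\tr\bigl(\tau\mid\Hom(W,V\ot V)\bigr)\sch W
 &=y^{2e}\chi_{n-1}(x^2)D(x^2,y^2)\\
 &=y^{2e}D(x,y)\,(1+\chi_1y+y^2)\,\chi_{n-1}(x^2).
\end{aligned}
\]
After division by \(D(x,y)\), the coefficient of \(y^{2e+1}\) on the
right is
\[
 \chi_1(x)\chi_{n-1}(x^2)=\chi_{2n-1}(x).
\]
No \(\chi_{2j+1}\) with \(j\leq n-2\) occurs, so the corresponding traces
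vanish.
\end{proof}

\subsection{The spectrum of the braiding}

Let \(\mathcal E=\End(V\ot V)\) be the endomorphism algebra of the
deformed module, with scalars extended to \(\hK\).  Let
\(\rho\colon\cT\to\mathcal E\) be the Reshetikhin--Turaev homomorphism,
normalized so that it does not depend on framings.  Put
\(R=\rho(\sigma)\).

\begin{proposition}\label{prop:spectrum}
There is an isomorphism
\(\mathcal E\cong\hK^{2n+1}\times M_2(\hK)^{n-1}\) under which \(R\) is
diagonal, with \(4n-1\) distinct diagonal entries.  In each matrix factor,
\(R\) has the form \(\operatorname{diag}(\lambda,-\lambda)\).
Consequently \(\hK[R]\) is the full diagonal subalgebra, and it is its
own centralizer.
\end{proposition}

\begin{proof}
The shape of \(\mathcal E\) follows from \cref{lem:square} and \ref{Q1}.
The square of the braiding is the twist of \(V\ot V\) divided by the
square of the twist of \(V\).  By \ref{Q2}, \(R^2\) acts on the isotypic
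component of \(M(k,2e+i)\) by a scalar \(\lambda^2\), where
\[
 \lambda=u\exp\bigl(\tfrac12\kappa\hbar\,c(k,2e+i)\bigr)
\]
and \(u\equiv1\pmod\hbar\) does not depend on \(k\) or \(i\).

Suppose that \(c(k,2e+i)=c(k',2e+i')\).  Then \(4e(i-i')\) is an integer,
so \(i=i'\) and hence \(k=k'\).  Thus different isotypic components have
different values of \(\lambda^2\).

On a two-dimensional multiplicity space, \(R/\lambda\) is an involution
defined over \(\mathbb C[[\hbar]]\) that reduces to \(\tau\).  Its trace
is an integer, so it is zero by \cref{lem:square}.  The eigenvalues of
\(R\) there are therefore \(\lambda\) and \(-\lambda\).  The last
assertion holds for any diagonal element with distinct entries.
\end{proof}

\begin{corollary}\label{cor:commute}
If \(D_1,D_2\in\cT\) are symmetric, then
\(\rho(D_1)\rho(D_2)=\rho(D_2)\rho(D_1)\).
\end{corollary}

\begin{proof}
A symmetric tangle commutes with \(\sigma\), so its operator lies in
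\(\hK[R]\).
\end{proof}

\section{The two-string algebra}\label{sec:algebra}

Take \(e=n-1+2\alpha\).  Extend \(J(T)=LG^{(n)}_{\cl(T)}\) linearly to
\(\hK[\cT]\).  By \ref{Q3}, \(J\) is a partial trace of \(\rho\), so it
factors through \(\rho\).  It satisfies \(J(ST)=J(TS)\), because the two
closures are the same link.  Hence
\[
 I_n=\{x\in\hK[\cT]:J(xT)=0\text{ for all }T\in\cT\}
\]
is a two-sided ideal containing \(\ker\rho\).  We define
\(\cA_n=\hK[\cT]/I_n\).

\begin{proof}[Proof of \cref{thm:algebra}]
The image of \(\hK[\cT]\) in \(\mathcal E\) contains \(\hK[R]\), which is
the diagonal subalgebra.  It is therefore the product of its components
in the factors of \(\mathcal E\).  Its component in a factor
\(M_2(\hK)\) is the diagonal algebra, a triangular algebra, or the whole
factor.

In the triangular case the off-diagonal matrix unit spans an ideal.  It
is also a commutator, for example \(e_{12}=[e_{11},e_{12}]\).  So \(J\)
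vanishes on this ideal, and the ideal dies in \(\cA_n\).  Thus \(\cA_n\)
is a quotient of a product of copies of \(\hK\) and at most \(n-1\)
copies of \(M_2(\hK)\).  Such a quotient is obtained by deleting factors.
The assertions about \(\sigma\) follow from \cref{prop:spectrum}.
\end{proof}

\begin{lemma}\label{lem:action}
The three mutations descend to \(\cA_n\).  They fix the diagonal
subalgebra pointwise and preserve every factor.  For each matrix factor
there is \(z\in\hK^\times\) such that the image
\(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\) of \(T\)
transforms as
\[
 T^+\mapsto\begin{pmatrix}a&-b\\-c&d\end{pmatrix},\qquad
 T^1\mapsto\begin{pmatrix}a&c/z\\zb&d\end{pmatrix},\qquad
 T^2\mapsto\begin{pmatrix}a&-c/z\\-zb&d\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The formula for \(T^+=\sigma T\sigma^{-1}\) follows from
\cref{thm:algebra}.

The map \(\iota(T)=T^1\) is an involution of \(\cT\) that reverses
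products and fixes \(\sigma\).  The link \(\cl(T^1)\) is the reverse of
\(\cl(T)\), so \(J\circ\iota=J\) by \ref{Q4}.  Hence \(\iota\) preserves
\(I_n\) and descends to \(\cA_n\).  It fixes every polynomial in
\(\sigma\), that is, every diagonal element.

In a matrix factor we have \(e_{12}=e_{11}e_{12}e_{22}\).  Therefore
\(\iota(e_{12})=e_{22}\iota(e_{12})e_{11}=ze_{21}\) for some \(z\neq0\).
Since \(\iota\) is an involution, \(\iota(e_{21})=z^{-1}e_{12}\).  This
gives the formula for \(T^1\), and \(T^2=(T^1)^+\) gives the last one.
\end{proof}

\section{Mutation identities}\label{sec:identities}

\subsection{The four-term relation}

\begin{proof}[Proof of the polynomial identities in \cref{thm:main}]
By \cref{lem:action}, both \(T+T^+\) and \(T^1+T^2\) equal twice the
diagonal part of \(T\) in \(\cA_n\).  Multiplying by \(S\) and applying
\(J\) proves \eqref{eq:main}.

If \(T\) is symmetric, its image is diagonal, so it is fixed by all three
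mutations.  If \(S\) is symmetric, use \(J(ST^*)=J(S^*T)\), which follows
from the trace property and from \(J\circ\iota=J\).
\end{proof}

The functional \(J\) is a trace on \(\cA_n\), so it is a linear
combination of the matrix traces of the factors.  This has two further
consequences, neither of which requires any symmetry.

\begin{proposition}[Rank of a mutation]\label{prop:rank}
For \(i\in\{1,2\}\) there are functions
\(\varphi_1,\dots,\varphi_{n-1}\colon\cT\to\hK\) and constants
\(w_j\in\hK\) such that, for all \(S,T\in\cT\),
\[
 J(ST)-J(ST^i)=\sum_{j=1}^{n-1}w_j\,\varphi_j(S)\varphi_j(T).
\]
In particular, for \(n=2\) the change is the product of an invariant of
\(S\) and an invariant of \(T\).
\end{proposition}

\begin{proof}
Let \(i=1\).  In the notation of \cref{lem:action}, put
\(\varphi(T)=b-c/z\).  In that factor,
\[
 T-T^1=\varphi(T)(e_{12}-ze_{21}),\qquad
 \tr\bigl(S(e_{12}-ze_{21})\bigr)=-z\varphi(S).
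\]
Now sum over the matrix factors.  For \(i=2\), replace \(z\) by \(-z\).
\end{proof}

\begin{proposition}[Reversal of words]\label{prop:words}
Let \(A,B\in\cT\).  Let \(w\) be a positive word in two letters, and let
\(w^{\mathrm{rev}}\) be the same word read backwards.  Then
\(J(w(A,B))=J(w^{\mathrm{rev}}(A,B))\) for every \(n\).
\end{proposition}

\begin{proof}
In a factor \(\hK\) the two words have the same value.  For matrices of
size two, the Cayley--Hamilton theorem expresses \(\tr w(A,B)\) as a
polynomial in \(\tr A\), \(\tr B\), \(\tr AB\), \(\det A\) and
\(\det B\).  These five quantities are unchanged when both matrices are
transposed.  Hence
\(\tr w(A,B)=\tr w(A^{\mathsf T},B^{\mathsf T})
=\tr w^{\mathrm{rev}}(A,B)\).
\end{proof}

\subsection{Montesinos knots}

\begin{corollary}\label{cor:Montesinos}
Let \(K\) be a Montesinos knot whose rational tangles all have odd
denominators.  Any permutation of these tangles gives a \(V\)-equivalent
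knot.  In particular, this holds for pretzel knots
\(P(p_1,\dots,p_m)\) with all \(p_i\) odd.
\end{corollary}

\begin{proof}
In a tangle with odd denominator, both strings run from one neighboring
tangle to the other.  As \(K\) has one component, it travels twice around
the ring of tangles in the same direction.  So \(K=\cl(D_1\cdots D_m)\)
with each \(D_i\in\cT\) rational.  A rational tangle is invariant under
all three half-turns, so each \(D_i\) is symmetric.  Apply
\cref{cor:commute}.
\end{proof}

\begin{proof}[Proof of \cref{thm:examples}\textup{(ii)} and \textup{(iii)}]
Herald, Kirk and Livingston proved that the \(24\) knots obtained from
\(P(3,7,9,11,15)\) by permuting the last four entries are pairwise
non-concordant \cite{HKL}.  Let \(K_1,K_2\) be two of them, and let
\(-K_1\) be the reversed mirror image of \(K_1\).  Then \(K_1\#{-K_1}\)
is ribbon and \(K_2\#{-K_1}\) is not slice.  These two knots are
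\(V\)-equivalent by \cref{cor:Montesinos}, since the scalar of a long
knot is multiplicative under connected sum.

For (iii), take the pretzel knots with \(k\) entries equal to \(3\) and
\(k+1\) entries equal to \(5\).  They are \(V\)-equivalent.  They have
reduced prime alternating diagrams with \(8k+5\) crossings and are not
torus knots, so they are hyperbolic \cite{Menasco}.  By the
classification of Montesinos knots \cite[Chapter~12]{BZH}, two of them
are equivalent only if their sequences of entries differ by a dihedral
permutation.  There are \(\binom{2k+1}{k}\) sequences, and each dihedral
orbit contains at most \(4k+2\).
\end{proof}

\section{The Seifert genus}\label{sec:genus}

\begin{proposition}\label{prop:genus}
If the Conway sphere \(\Sigma\) of \(K=\cl(ST)\) is incompressible in the
knot exterior, then \(\min\{g(K^1),g(K^2)\}\leq g(K)\).
\end{proposition}

\begin{proof}
Let \(B\) be the ball containing \(T\).  Choose a Seifert surface \(F\)
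of minimal genus that is transverse to \(\Sigma\) and meets it in as few
circles as possible.  Orient \(F\cap\Sigma\) as part of the boundary of
\(F\cap B\).  It contains two arcs, each joining an incoming point to an
outgoing point.  The complement of these arcs in \(\Sigma\) is an
annulus.  Since \(F\) is incompressible, minimality shows that every
circle of \(F\cap\Sigma\) is a core of this annulus.  Such a circle is
nontrivial in the knot group.

We claim that the circles are oriented coherently.  Otherwise two
adjacent circles have opposite orientations.  Cut \(F\) along them, and
glue in two parallel copies of the annulus between them, one on each side
of \(\Sigma\).  The Euler characteristic is unchanged.  A closed
component of the result contains one of the new annuli, so it is not a
sphere.  Discarding closed components leaves a Seifert surface of no
larger genus with fewer circles, a contradiction.

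The three half-turns of \(\Sigma\) preserve the isotopy class of every
essential curve.  Exactly one of them exchanges the two arcs and also
exchanges incoming with outgoing points.  It is the half-turn of the
mutation \(i\), for some \(i\in\{1,2\}\).  It reverses the orientations
of the arcs.  It exchanges the two sides of the core circle, so it
reverses the orientations of the circles as well.

Apply this half-turn to \(F\cap B\) and reverse the orientation.  After
an isotopy, the result glues to \(F\setminus B\) and gives an oriented
surface bounded by \(K^i\), with Euler characteristic \(\chi(F)\).  A
closed component contains an essential circle of \(\Sigma\), and
\(\Sigma\) is still incompressible.  So no component is a sphere, and
\(g(K^i)\leq g(K)\).
\end{proof}

\begin{proof}[End of the proof of \cref{thm:main}]
Suppose that \(T\) is symmetric.  Then \(K^+=K\) and \(K^2=K^1\), so
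\cref{prop:genus} gives \(g(K^1)\leq g(K)\).  The tangle \(T^1\) is also
symmetric and \((T^1)^1=T\), which gives the opposite inequality.  If
\(S\) is symmetric, exchange the roles of \(S\) and \(T\); the knots
\(\cl(ST^*)\) and \(\cl(S^*T)\) agree up to orientation.
\end{proof}

\section{Cabled tangles and hyperbolic examples}\label{sec:hyperbolic}

\subsection{One tube passing twice}

Let \(D_1,D_2\in\cT\) be symmetric tangles without closed components.
Let \(B\subset S^3\) be a ball.  Let \(N\cong D^2\times[0,1]\) be a tube,
with ends outside \(B\), whose core passes twice through \(B\) and forms
the oriented tangle \(D_1D_2\) there.  Suppose that a knot \(K\) meets
\(U=B\cup N\) exactly in \(r\) parallel strands of \(N\), all oriented
along the core.  Outside \(U\) the knot is arbitrary.  In \(B\) we may
take it to be the blackboard \(r\)-cable of a diagram of \(D_1D_2\).  Let
\(K'\) be obtained by substituting the blackboard \(r\)-cable of
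\(D_2D_1\).

\begin{proposition}\label{prop:tube}
The knots \(K\) and \(K'\) are \(V\)-equivalent.
\end{proposition}

\begin{proof}
Cut both knots open at the same point outside \(U\).  The tube is a
single framed strand colored by \(V^{\ot r}\).  This module has
irrational \(Y\)-weights.  So its identity map is a sum of composites
\(V^{\ot r}\to W\to V^{\ot r}\), where each \(W\) is a module \(M(k,e')\)
with \(e'\) irrational, up to parity.

Insert this sum at one end of the tube.  By naturality, slide the two
maps of each term to the two ends.  In that term the whole tube is
colored by \(W\), so both strings in \(B\) are colored by \(W\).  By
\cref{cor:commute} for \(W\), the tangles \(D_1D_2\) and \(D_2D_1\) have
the same operator; their writhes are also equal.  A parity shift
multiplies the two operators by the same sign.  Thus the invariants of
\(K\) and \(K'\) agree term by term.
\end{proof}

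\subsection{A pair of satellites}

Consider the pretzel knots
\[
 C=P(1,3,3,-3,-3),\qquad C'=P(1,3,-3,3,-3).
\]
They agree outside a ball \(B\) containing the third and fourth columns.
Inside \(B\) they are \(D_1D_2\) and \(D_2D_1\), where \(D_1,D_2\) are
symmetric, as in the proof of \cref{cor:Montesinos}.  Both knots are
hyperbolic, and \(\partial B\) is an incompressible Conway sphere for
each \cite{Oertel}.

Morton showed that \(C\) and \(C'\) are distinguished by the HOMFLY
polynomials of directed six-string satellites \cite{Morton}.  In other
words, the difference of the framed HOMFLY polynomials of the satellites
with pattern a closed six-braid is a nonzero linear functional on the
Hecke algebra \(H_6\).

In \(H_6\), each generator \(\sigma_i\) is a linear combination of \(1\)
and \(\sigma_i^2\).  Hence the pure braids span \(H_6\), and so do the
braids inducing any fixed permutation.  We may therefore choose a
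six-braid \(\beta\) whose closure is connected, such that the satellite
knots \(K_0\) and \(K_0'\) of \(C\) and \(C'\) with pattern \(\beta\)
have different HOMFLY polynomials.

Put \(\beta\) in a short cylinder outside \(B\), and let \(N\) be the
rest of the satellite solid torus.  Then \(K_0\) and \(K_0'\) are related
as in \cref{prop:tube}, with \(r=6\), and \(U=B\cup N\) is a solid torus.
It remains to change both knots outside \(U\) so that they become
hyperbolic.

\subsection{Hyperbolization}

We use the following case of a theorem of Myers \cite{Myers}.  In a
compact connected orientable \(3\)-manifold with no spherical boundary
component, every proper arc is homotopic rel endpoints to an arc whose
exterior is irreducible, boundary-irreducible, atoroidal and anannular.

Apply it to the exterior of \(K_0\) in
\(S^3\setminus\operatorname{int}U\).  We obtain an arc joining two points
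of \(K_0\) whose exterior \(E_0\) has these four properties.  A ball
neighborhood \(B_0\) of the arc meets \(K_0\) in two trivial strands.
Let \(\gamma\subset B_0\) be an unknotted circle around both strands.
The exterior of the link \(K_0\cup\gamma\) is
\[
 X=E\cup_FE_0\cup_GE_\gamma.
\]
Here \(E\) is the exterior of \(K_0\) in \(U\), and \(E_\gamma\) is the
exterior of \(K_0\cup\gamma\) in \(B_0\).  The surfaces \(F\) and \(G\)
are \(\partial U\) and \(\partial B_0\), punctured by \(K_0\).  The rest
of \(\partial E_0\) consists of annuli whose cores are meridians of
\(K_0\).

Recall that subgroups \(A_i\) form a \emph{malnormal family} if
\(gA_ig^{-1}\cap A_j\neq1\) implies \(i=j\) and \(g\in A_i\).

\begin{lemma}\label{lem:pieces}
The manifolds \(E\) and \(E_\gamma\) are irreducible, and \(F\) and \(G\)
are incompressible in them.  In each of the two fundamental groups, the
meridians of the strands of \(K_0\) generate a malnormal family of cyclic
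subgroups.  The group \(\pi_1E\) contains no \(\Z^2\), and every \(\Z^2\)
in \(\pi_1E_\gamma\) is conjugate into the peripheral subgroup of
\(\gamma\).
\end{lemma}

\begin{proof}
Let \(P\) be the closure of \(B\setminus N\), and let \(\Sigma\) be the
four-holed sphere \(P\cap\partial B\).  The surface \(\Sigma\) is
incompressible in the exterior of \(C\).  It is not an annulus, so it is
also boundary-incompressible.  Thus \(\pi_1P\) embeds in the group of
\(C\).  On the tree dual to \(\Sigma\), the only peripheral elements with
a fixed point are powers of meridians.

Since \(C\) is hyperbolic, every \(\Z^2\) in its group is peripheral, and
the peripheral subgroup is malnormal.  It follows that \(\pi_1P\)
contains no \(\Z^2\), and that each of the two string meridians generates
a malnormal subgroup of \(\pi_1P\).  These two meridians are independent
in \(H_1(P)\), so the two subgroups form a malnormal family.

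The exterior \(P'\) of \(K_0\) in \(N\) is the product of a six-holed
disk and an interval.  Its seven peripheral cyclic subgroups form a
malnormal family.  The manifold \(E\) is obtained by gluing \(P\) to
\(P'\) along two incompressible annuli, so it is irreducible.  On the
Bass--Serre tree of this splitting, a nontrivial element fixes at most
one edge at a vertex of type \(P\).  Its fixed set therefore has diameter
at most two.  So a subgroup \(\Z^2\) would fix a vertex, and there is
none.  A nontrivial power of a meridian of \(K_0\) fixes just one vertex,
of type \(P'\).  Malnormality in \(\pi_1P'\) now gives malnormality in
\(\pi_1E\).

Suppose that \(F\) has a compressing disk in \(E\), and choose one that
meets the two gluing annuli minimally.  It must meet them, because
\(\Sigma\) and the components of \(F\cap P'\) are incompressible in \(P\)
and \(P'\).  By minimality it meets them only in spanning arcs.  An
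outermost arc cuts off a disk in \(P\) or in \(P'\).  In \(P\) this would
be a boundary-compression of \(\Sigma\).  In \(P'\) it is impossible,
because a spanning arc joins two different components of \(F\cap P'\).
So \(F\) is incompressible.

Finally, \(E_\gamma\) is the union of (pair of pants)\({}\times[0,1]\)
and \(T^2\times[0,1]\) along an incompressible annulus.  It is
irreducible, and
\[
 \pi_1E_\gamma=\langle x,y\rangle*_{\langle xy\rangle}
 \langle xy,\mu\rangle,
\]
where \(x,y\) are meridians of the strands and \(\mu\) is a meridian of
\(\gamma\).  The group of \(G\) is
\(\langle x,y\rangle*_{\langle xy\rangle}\mu\langle x,y\rangle\mu^{-1}\),
and it injects by normal forms.  The subgroups \(\langle x\rangle\),
\(\langle y\rangle\), \(\langle xy\rangle\) form a malnormal family in
the free group.  The same argument on the tree gives the remaining
assertions.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
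The links \(K_0\cup\gamma\) and \(K_0'\cup\gamma\) are hyperbolic.
\end{lemma}

\begin{proof}
The argument is the same for both, so consider \(X\).  The surfaces
\(F\) and \(G\) are incompressible in \(E_0\), because \(E_0\) is
boundary-irreducible.  With \cref{lem:pieces}, this shows that
\(F\cup G\) is incompressible in \(X\) and that \(X\) is irreducible.

Let \(\Theta\subset X\) be an incompressible torus that meets \(F\cup G\)
minimally.  If the intersection is empty, then \(\Theta\) lies in
\(E_\gamma\) and is peripheral, by \cref{lem:pieces} and the choice of
\(E_0\).  Otherwise \(F\cup G\) cuts \(\Theta\) into incompressible
annuli, and each circle of intersection lies on one that is contained in
\(E_0\).

Every annulus of \(\Theta\cap E_0\) is parallel to an annulus in
\(\partial E_0\).  By minimality, the latter is not contained in
\(F\cup G\).  It therefore contains one of the meridional annuli of
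\(\partial E_0\).  So the annuli of \(\Theta\cap E_0\) run along \(K_0\),
and all circles of \(\Theta\cap(F\cup G)\) are meridians.  By the
malnormality in \cref{lem:pieces}, each remaining annulus of \(\Theta\)
can be homotoped onto the tube about a single strand.  Hence \(\Theta\)
is homotopic into \(\partial X\), and so it is boundary-parallel
\cite{Waldhausen}.

If \(X\) were Seifert fibered, then \(F\cup G\) would be horizontal,
since both components have negative Euler characteristic.  Then \(E_0\)
would be an interval bundle over a surface of negative Euler
characteristic.  Such a bundle is never both boundary-irreducible and
anannular.  Thurston's hyperbolization theorem \cite{Thurston} completes
the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:examples}\textup{(i)}]
Let \(K_m\) and \(K_m'\) be obtained from \(K_0\) and \(K_0'\) by \(m\)
full twists along \(\gamma\).  The twisting takes place outside \(U\), so
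\(K_m\) and \(K_m'\) are \(V\)-equivalent by \cref{prop:tube}.  By
\cref{lem:hyperbolic} and the hyperbolic Dehn filling theorem
\cite{Thurston}, both are hyperbolic for large \(|m|\).

Let \(d_m\) be the difference of their HOMFLY polynomials.  The skein
relation gives \(d_m=a_1\lambda_1^m+a_2\lambda_2^m\), where
\(\lambda_1,\lambda_2\) are the two eigenvalues of a full twist.  For
either relative orientation of the two strands,
\(\lambda_1/\lambda_2\) is not a root of unity.  Since \(d_0\neq0\), we
have \(d_m=0\) for at most one \(m\).  Any other \(m\) with \(|m|\) large
gives the required pair.  The knots are not related by mutations, because
mutation preserves the HOMFLY polynomial.
\end{proof}

\begin{remark}
The proof of \cref{prop:tube} also applies to \(\fsl_2\), where the
tensor square of a simple module is multiplicity-free.  So \(K_m\) and
\(K_m'\) have the same colored Jones polynomials as well.  The two
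sequences together do not determine the HOMFLY polynomial of a hyperbolic
knot.
\end{remark}

\section{Concluding remarks}

The odd part of \(\fsl(2|1)\) contributes the factor \(1-\chi_1y+y^2\) to
the tensor square.  Its middle term creates the double summands, which
allow \(V_n\) to detect a mutation when \(n\geq2\).  The same term bounds
the multiplicities by two.  Raising the color adds more matrix blocks but
never enlarges them.  This is why the identities above hold for the whole
sequence, whereas for \(\fsl_3\) they fail once the color is large
enough.

The group of mutations has three nontrivial characters, and
\cref{lem:action} shows that at most two of them occur in \(\cA_n\).  The
absence of the third is the relation \eqref{eq:main}.  We do not know
whether \(V\)-equivalent knots always have the same genus, or the same
knot Floer homology.

\appendix

\section{The first values of \texorpdfstring{\(n\)}{n}}

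The table records the output of \cref{prop:spectrum}.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
\(n\) & \(\End(V\ot V)\) & Eigenvalues of \(R\) & Eigenvalues of \(R^2\)\\
\midrule
\(1\) & \(\hK^3\) & \(3\) & \(3\)\\
\(2\) & \(\hK^5\times M_2(\hK)\) & \(7\) & \(6\)\\
\(n\) & \(\hK^{2n+1}\times M_2(\hK)^{n-1}\) & \(4n-1\) & \(3n\)\\
\bottomrule
\end{tabular}
\end{center}

For \(n=1\) there is no matrix block, and we recover the mutation
invariance of the Links--Gould polynomial.  For \(n=1\) and \(n=2\), the
last column agrees with the degrees of the minimal polynomials of \(R^2\)
computed in \cite{GL}.

\end{document}
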